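\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\cA{{\mathcal A}}
\def\cO{{\mathcal O}}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon}
\def\bangle#1{\langle #1 \rangle}
\def\Cl{\operatorname{Cl}}
\def\MV{\operatorname{MV}}

\begin{document}
\title{On varieties with a hypersurface Cox ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Fujita's very ampleness conjecture for all smooth projective
varieties whose Cox ring is defined by one relation. More generally,
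we prove it in every characteristic for smooth hypersurfaces in the
smooth locus of a toric variety, polarized by an ample Weil divisor of
the ambient space. We also determine the smooth full intrinsic
quadrics of every Picard number.
\end{abstract}

\maketitle

\section{Introduction}

We say that a smooth projective variety $X$ with finitely generated
divisor class group has a \emph{hypersurface Cox ring} if, with
$\Cl(X)$-homogeneous generators,
$$
\mathcal R(X) \ \cong \ \KK[T_1,\ldots,T_s]/\bangle{g}.
$$
These are the Mori dream spaces closest to the toric varieties, and
they have been studied mainly by classification. Fahrner and
Hausen~\cite{FaHa} treat the \emph{intrinsic quadrics}
of~\cite{BeHa}, where $g$ is a quadratic form. They list the smooth
ones of Picard number at most two and the smooth full ones of Picard
number three, and they verify Fujita's freeness conjecture on these
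lists. For Fano fourfolds with other relations, see~\cite{HaLaMa}.
The results of the present article hold in every dimension and for
every Picard number.

Let $L$ be an ample divisor on a smooth complex projective variety $X$
of dimension~$n$. Fujita~\cite{Fu} conjectured that $K_X+mL$ is base
point free for $m\ge n+1$ and very ample for $m\ge n+2$. After the
general bounds of~\cite{AnSi,Han}, a proof of the freeness conjecture
has recently been given in~\cite{OAI}. The very ampleness conjecture
holds for surfaces~\cite{Re} and is open from dimension three on.
It is known for toric varieties~\cite{Mu,Fuj,Pa}. Freeness has also
been proved separately for torus actions of complexity one~\cite{AlIl},
weighted hypersurfaces~\cite{PiSaTa} and projectivized toric
bundles~\cite{La}. In positive characteristic, both conjectures fail
for surfaces~\cite{GuZhZh}. Our main result is the following.

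\begin{theorem}
\label{thm:main}
Let $Z$ be a projective toric variety of dimension $n+1\ge2$ over an
algebraically closed field of any characteristic, and let $L$ be an
ample $\QQ$-Cartier Weil divisor on $Z$. Let $X\subseteq Z$ be a smooth
prime divisor contained in the smooth locus of $Z$. Then $K_X+mL|_X$ is
base point free for $m\ge n+1$ and very ample for $m\ge n+2$.
\end{theorem}

The hypersurface need not be general in its linear system, nor nef,
nor transversal to the torus orbits. The essential point is that $L$
need not be Cartier on $Z$. This allows us to reach every ample
divisor on a variety with a hypersurface Cox ring.

\begin{corollary}
\label{cor:cox}
In characteristic zero, every smooth projective variety with a
hypersurface Cox ring satisfies Fujita's very ampleness conjecture.
In particular, every smooth intrinsic quadric does.
\end{corollary}

In contrast to the smooth toric case, ampleness does not imply very
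ampleness in this class. For odd $b\ge3$, take a smooth hypersurface of
degree $2b$ in $\PP(1^n,2,b)$ avoiding the two singular points, and
$L=\cO(1)$. Then $K_X+(n+1)L=(b-1)L$ is ample and base point free, but
it defines a map of degree two. So the bound $n+2$ is sharp.
Moreover, $L$ may have a single section, as on the Godeaux surface
obtained from the Fermat quintic.

The proof of Theorem~\ref{thm:main} uses no vanishing theorems and none
of the general results on freeness. As in Khovanskii's work~\cite{Kh},
adjoint sections come from interior lattice points of a polytope.
If a required lattice point is absent, convex duality encloses certain
faces in small simplices, and we compare this with the fact that
subvarieties of $X$ have $L$-degree at least one. This is a polyhedral
counterpart of the use of degree bounds in~\cite{AnSi}. Some of the
lattice points really can be absent, and most of the work consists in
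showing that $X$ is embedded nevertheless. The argument is specific to
a single equation; it does not settle the conjecture for complete
intersections of higher codimension.

Our second result concerns the classification problem of~\cite{FaHa}.
An intrinsic quadric is \emph{full} if its quadratic form is
nondegenerate. In Picard number one, the smooth ones are the classical
quadrics~\cite[Prop.~3.1]{FaHa}. Given a smooth projective toric
variety $Y$ with invariant prime divisors $D_1,\ldots,D_k$, let
$X(Y)\to Y$ be the bundle of lines in the kernel of the canonical
surjection
$$
\cO_Y(-D_1)\oplus\ldots\oplus\cO_Y(-D_k)\ \to\ \cO_Y .
$$

\begin{theorem}
\label{thm:full}
In characteristic zero, the smooth full intrinsic quadrics of Picard
number $\rho\ge2$ are exactly the varieties $X(Y)$, where $Y$ is a
smooth projective toric variety of dimension at least two and Picard
number $\rho-1$. We have $\Cl(X(Y))=\Cl(Y)\oplus\ZZ$ and
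$$
\mathcal R(X(Y))
\ = \
\KK[T_1,S_1,\ldots,T_k,S_k]/\bangle{T_1S_1+\ldots+T_kS_k},
$$
where $\deg(T_i)=([D_i],0)$ and $\deg(S_i)=(-[D_i],1)$.
\end{theorem}

The cases $\rho=2,3$ are due to~\cite{BeHa,FaHa}. From
$\dim X(Y)=2\dim Y+\rho-3$ we see that the largest Picard number of a
smooth full intrinsic quadric of dimension $n\ge3$ is $n-1$.

\tableofcontents

\section{Basics on toric hypersurfaces}

We fix the notation for Theorem~\ref{thm:main} and express the
assumption that $X$ lies in the smooth locus in terms of polytopes.
For toric geometry we refer to~\cite{Ful}. If $X$ is torus invariant,
then it is a smooth toric variety and the theorem
is~\cite[Cor.~2.2]{Fuj}. So we assume that $X$ meets the torus.

\begin{construction}
\label{con:setup}
Let $M$ be the character lattice of $Z$. We identify a cone $\tau$ of
the fan with its set of rays. The primitive generator of a ray $i$ is a
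linear form $v_i$ on $M$. We write $O_\tau$ for the orbit of $\tau$,
$Z_\tau$ for its closure, $U_\tau$ for the affine chart and
$M_\tau=\tau^\perp\cap M$ for the character lattice of $O_\tau$.

We may assume $L$ to be invariant. Its polytope $P\subseteq M_\RR$ has
the fan of $Z$ as its normal fan, and all numbers $\min_P v_i$ are
integers. Let $g$ be a Laurent polynomial defining $X$ in the torus,
let $N$ be its Newton polytope and set
$$
Q_m \ := \ N+mP .
$$
For $C$ any of $N,P,Q_m$, the \emph{$i$-level} of $y\in C$ is
$v_i(y)-\min_Cv_i$. Let $C_\tau$ be the set of points of $C$ with
$i$-level zero for all $i\in\tau$. Thus $P_\tau$ is the face of $P$
belonging to $\tau$, whereas $N_\tau$ may be empty. Let $g_\tau$ be the
sum of the terms of $g$ lying in $N_\tau$.

Call $\tau$ \emph{relevant} if $O_\tau$ meets $X$. Relevant cones and
their faces are regular. When working with a fixed regular cone $\tau$,
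we translate $N$ and $P$ by lattice vectors so that the $i$-level is
$v_i$ for $i\in\tau$, and we call $(v_i(y))_{i\in\tau}$ the \emph{level
vector} of $y$. Then $g$ is an equation of $X$ on
$U_\tau\cong\KK^\tau\times O_\tau$, and $g_\tau$ is one of
$X\cap O_\tau$.
\end{construction}

\begin{remark}
\label{rem:sections}
With the invariant prime divisors $D_i$ of $Z$, we have
$$
K_Z+X+mL\ \sim\ -\sum_i\bigl(1+\min\nolimits_{Q_m}v_i\bigr)D_i .
$$
Hence every interior lattice point of $Q_m$ defines a section of this
divisor, and its vanishing order along $D_i$ is its $i$-level minus
one. By adjunction, it restricts to a section of $K_X+mL|_X$.
\end{remark}

\begin{lemma}
\label{lem:faces}
The relevant cones have the following properties.
\begin{enumerate}
\item
If $\sigma$ is maximal among the relevant cones, then
$\dim O_\sigma\le1$.
\item
Let $\tau$ be a face of a relevant cone and $w$ an integral linear
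form on $M_\tau$. Suppose that $N_\tau$ is empty or that $w$ attains
its maximum on $N_\tau$ at more than one point. Then the face of
$P_\tau$ maximizing $w$ belongs to a relevant cone, and its affine hull
contains a lattice point.
\end{enumerate}
\end{lemma}

\begin{proof}
In~(i), the set $X\cap Z_\sigma=X\cap O_\sigma$ is complete and affine,
hence finite, and it is given by one equation. In~(ii), let $P_\sigma$
be the face in question. If $N_\tau$ is empty, then
$Z_\tau\subseteq X$. Otherwise $-w$ lies in the tropical variety of
$g_\tau$. The closure of a subvariety of the torus meets an orbit if
its tropical variety meets the relative interior of the corresponding
cone~\cite[Lemma~2.2]{Te}. So in both cases $\sigma$ is relevant. As
$\sigma$ is then regular, the equations $v_i=\min_Pv_i$, $i\in\sigma$,
have a solution in~$M$.
\end{proof}

Let $\tau$ be relevant. We call $j\in\tau$ \emph{short} for $\tau$ if
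the $j$-level is less than one on $P_{\tau\setminus j}$. The
\emph{$t$-width} of a polytope $C$ with respect to a linear form $t$ is
$\max_Ct-\min_Ct$.

\begin{lemma}
\label{lem:short}
Let $\tau$ be relevant.
\begin{enumerate}
\item
If $j\in\tau$ is short, then $N_{\tau\setminus j}$ has a unique point
of maximal $j$-level, and this level $H_j$ is at least one.
\item
If $t\ne0$ is an integral form on $M_\tau$ and the $t$-width of
$P_\tau$ is less than one, then $t$ takes at least two values on
$N_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), apply Lemma~\ref{lem:faces}~(ii) to $\tau\setminus j$ and
$v_j$. If we had $H_j=0$, then $g_\tau$ would be a monomial and $\tau$
would not be relevant. For~(ii), apply the same lemma to $\pm t$.
\end{proof}

We normalize volumes and mixed volumes $\MV$ so that a unimodular
simplex has volume one. For polygons, $\MV(C,C')$ is the sum of the
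numbers $\max_{C'}w$, where $w$ runs through the primitive outer
normals of the edges of $C$, each multiplied by the lattice length of
its edge.

\begin{lemma}
\label{lem:degree}
Let $\tau$ be a face of a relevant cone and $\pi\colon M_\tau\to\ZZ^d$
a surjection. If $\pi(N_\tau)$ has more than one point, then
$$
\MV\bigl(\pi(N_\tau),\pi(P_\tau),\ldots,\pi(P_\tau)\bigr)\ \ge\ 1 .
$$
\end{lemma}

\begin{proof}
Let $Z'$ be the toric variety of $\pi(P_\tau)$. The dual of $\pi$
defines a toric morphism $Z'\to Z_\tau$, which we compose with a
general translation. The pullback $L'$ of $L$ is the ample
$\QQ$-divisor with polytope $\pi(P_\tau)$, and the pullback of $g_\tau$
has Newton polytope $\pi(N_\tau)$. The closure $Y$ of its zero divisor
in the torus is nonzero, and the mixed volume equals
$(L')^{d-1}\cdot Y>0$. Since $Y$ maps into $X$, where $L$ is Cartier,
this number is an integer.
\end{proof}

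\section{Orbits of dimension at most one}

We look for interior lattice points of $Q_m$ with prescribed levels.
In order to apply convexity, we replace lattice points with segments
or parallelograms that are large enough to contain one.

\begin{construction}
\label{con:box}
Let $\tau$ be relevant with $r:=\dim O_\tau\le2$. For $r\ge1$ fix a
primitive $e\in M_\tau$, and for $r=2$ also a primitive form $t$ on
$M_\tau$ with $t(e)=0$. According as $r=0,1,2$, a \emph{box} is a tuple
$$
(y),\qquad (y,\,y+se),\qquad (y,\,y+se,\,y+f,\,y+f+se),
$$
where $y\in M_\RR$, $s\in\RR$ and $f\in M_\tau\otimes\RR$. Accordingly,
let $I$ be the index set $\tau$, $\tau\cup\{e\}$ or $\tau\cup\{e,t\}$.
It has $n+1$ elements. The \emph{size} of a box is the vector in
$\RR^I$ with entry $v_i(y)$ at $i\in\tau$, entry $s$ at $e$ and entry
$t(f)$ at $t$. The boxes form a vector space and the size is a linear
surjection onto $\RR^I$. Let $\eps_i\in\RR^I$ be the unit vectors and
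$\one$ their sum.

The convex hull of a box of size $\one$ or $\one+\eps_j$ contains a
lattice point having the same level vector as the box. For $j=e$ it
contains two such points differing by $e$.

A \emph{test} is a nonzero tuple $\beta=(\beta_1,\ldots,\beta_{2^r})$
of linear forms on $M_\RR$ for which there is an $x\in\RR^I$ with
$\sum\beta_l(y_l)=\bangle{x,a}$ for every box $(y_l)$ of size $a$. For
a polytope $C$ set $\beta(C):=\sum\max_C\beta_l$. This is additive in
$C$, and
\begin{equation}
\label{eq:test}
\bangle{x,a}\ \le\ \beta(C)
\quad\text{if $C$ contains a box of size $a$.}
\end{equation}
A test is an \emph{obstruction} to $a\in\RR^I$ if
$\beta(Q_m)\le\bangle{x,a}$. For a real number $z$ we write
$\bar z:=\max(z,1)$.
\end{construction}

\begin{lemma}
\label{lem:obstruction}
Let $a=\one$ and $m\ge n+1$, or $a=\one+\eps_j$ and $m\ge n+2$.
\begin{enumerate}
\item
If the interior of $Q_m$ contains no box of size $a$, then there is an
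obstruction to $a$.
\item
Every obstruction to $a$ has $\beta(P)>0$. If it is scaled to
$\beta(P)=1$, then $x_i>1$ for some $i\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), take a hyperplane in $M_\RR^{2^r}$ that contains the affine
space of boxes of size $a$ and misses the interior of $Q_m^{2^r}$.

For~(ii), note first that $N$ contains a box of size $\eps_k$ for some
$k\in I$. Indeed, if $O_\tau\subseteq X$, then smoothness of $X$ gives
a term of $g$ whose level vector is a unit vector. Otherwise $N_\tau$
is a lattice polytope of positive dimension. So $x_k\le\beta(N)$.

For all $i$ and all small $\delta\ge0$, the polytope $P$ contains a box
of size $\delta\eps_i$. Hence $\beta(P)\ge0$. Suppose $\beta(P)=0$.
Then $x\le0$ and $x_k\le\beta(N)\le\bangle{x,a}\le x_k$. This gives
$\beta(N)=x_k$ and $x_i=0$ for $i\ne k$. Since $N$ contains a box whose
size has $k$-th entry zero, we obtain $x_k\ge0$. Thus $x=0$ and
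$\beta(Q_m)=0$. This is impossible, because $\beta\ne0$ and $Q_m$ has
interior points.

Finally, if $\beta(P)=1$ and all $x_i\le1$, then
$\bangle{x,a}\le x_k+m-1<\beta(Q_m)$.
\end{proof}

From now on obstructions are scaled to $\beta(P)=1$, and we write
$\nu:=\beta(N)$. The next lemma is the basic estimate.

\begin{lemma}
\label{lem:key}
Let $\tau$ be relevant and $t$ a primitive form on $M_\tau$. Consider
linear forms $w^\pm$ on $M_\RR$ with
$$
w^++w^-=\sum_{i\in\tau}x_iv_i,\qquad w^+|_{M_\tau}=x_0t ;
$$
if $M_\tau=0$, omit $t$ and put $x_0=0$. Set
$G:=\{i\in\tau;\ x_i>1\}$ and assume $x_0>1$ or $G\ne\emptyset$.
Suppose that $\max_Cw^++\max_Cw^-$ is at most $1$ for
$C=P_{\tau\setminus G}$ and at most $\nu$ for $C=N_{\tau\setminus G}$.
Then every $i\in G$ is short with $\nu\ge H_ix_i$, and
$$
\nu\ \ge\ \bar x_0\prod_{i\in\tau}\bar x_i .
$$
\end{lemma}

\begin{proof}
For $i\in G$ we have $x_iv_i\le1$ on $P_{\tau\setminus i}$, so $i$ is
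short. By Lemma~\ref{lem:short}, the polytope $N$ has a point with
level vector $H_i\eps_i$, which gives $\nu\ge H_ix_i$. This settles the
case $x_0\le1$, $|G|=1$.

If $x_0\le1$ and $|G|\ge2$, project $M_{\tau\setminus G}$ by
$\pi=(v_i)_{i\in G}$ and let $\Delta$ be the simplex given by
$v_i\ge0$ and $\sum_Gx_iv_i\le1$. If $x_0>1$, extend $t$ to an integral
form on $M_{\tau\setminus G}$ and project by $\pi=(t,(v_i)_{i\in G})$.
Then $w^\pm$ factor through $\pi$, and we let $\Delta$ be the simplex
given by $v_i\ge0$, $w^+\le1$ and $w^-\le0$.

In both cases $\Delta$ has volume $(\bar x_0\prod\bar x_i)^{-1}$. The
images of $P_{\tau\setminus G}$ and $N_{\tau\setminus G}$ lie in
translates of $\Delta$ and $\nu\Delta$, respectively, and the second
image has more than one point by Lemma~\ref{lem:short}. Now
Lemma~\ref{lem:degree} and monotonicity of mixed volumes give the
assertion.
\end{proof}

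\begin{proposition}
\label{prop:small}
Let $\tau$ be relevant with $\dim O_\tau\le1$.
\begin{enumerate}
\item
For $m\ge n+1$, the interior of $Q_m$ contains a box of size $\one$.
\item
Let $m\ge n+2$ and let $\beta$ be an obstruction to $\one+\eps_j$.
Then $x_j\ge2$. Setting $S:=\sum_{i\ne j}(\bar x_i-1)$ and writing
$\nu=x_j(1+\eta)$, we have
$$
S\le\eta<1,\qquad
x_i<2\quad\text{and}\quad x_i+x_j\ge3+\eta\quad\text{for }i\ne j .
$$
If $j\in\tau$, then $j$ is short with $H_j=1$. If $j=e$, then $N_\tau$
is a segment of length one.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:obstruction} and~\ref{lem:key}, an obstruction to
$\one$ or to $\one+\eps_j$ satisfies $\nu\ge\prod_I\bar x_i$. This
excludes $\nu\le\sum_I(x_i-1)$ and thus proves~(i). In~(ii) we obtain
\begin{equation}
\label{eq:obs}
\bar x_j(1+S)\ \le\ \nu\ \le\ 2x_j-2+\sum_{i\ne j}(x_i-1)
\ \le\ 2x_j-2+S .
\end{equation}
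Hence $x_j>1$ and $x_j(1-S)\ge2-S$. This forces $S<1$, $x_j\ge2$ and
$\nu<2x_j$. Moreover, \eqref{eq:obs} yields
$x_i+x_j-3\ge x_j\eta-S\ge\eta$. The last two assertions follow from
$\nu<2x_j$, using Lemma~\ref{lem:key} for $j\in\tau$, and
Lemma~\ref{lem:short}~(ii) together with~\eqref{eq:test} for $j=e$.
\end{proof}

Obstructions as in~(ii) do occur, for instance on the line $\PP(2,b)$
in the example of the introduction. To exclude that two of them occur
together, we use an estimate in the plane.

\begin{lemma}
\label{lem:kite}
Let $N',P'\subseteq\RR^2_{\ge0}$ be polytopes and $c>0$. In the
coordinates $(u,u')$, consider the forms $F=\alpha u'+xu$ and
$F'=\alpha'u+x'u'$. Assume
$$
\max\nolimits_{P'}F\le1,\quad
\max\nolimits_{N'}F\le c\alpha(1+\eta),\quad
x<2\le\alpha,\quad
\alpha+x\ge3+\eta,\quad
0\le\eta<1,
$$
and the same for $F',\alpha',x',\eta'$. Then $\MV(N',P')<c$.
\end{lemma}

\begin{proof}
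For $u'\ge u\ge0$ we have $F\ge2(u'-u)+(3+\eta)u$, and symmetrically
for $F'$. So $R:=\{u,u'\ge0,\ F,F'\le1\}$ is bounded. Because of
$x'<\alpha$ and $x<\alpha'$, it is a quadrilateral with vertices $0$,
$(0,1/\alpha)$, $(1/\alpha',0)$ and some $(a,a')$. By symmetry, we may
assume $a'\ge a>0$. Summing over the edges of $R$ gives
\begin{align*}
\MV(N',P')\ \le\ \MV(N',R)
&\ \le\ c\bigl((1+\eta)a+(1+\eta')a'\bigr)\\
&\ <\ c\bigl(2(a'-a)+(3+\eta)a\bigr)\ \le\ c .\qedhere
\end{align*}
\end{proof}

\begin{proposition}
\label{prop:one}
Let $\tau$ be relevant with $\dim O_\tau\le1$, and let $m\ge n+2$. Then
there is at most one $j\in I$ such that $\one+\eps_j$ admits an
obstruction.
\end{proposition}

\begin{proof}
Suppose that two indices $i,j\in\tau$ are obstructed. Project
$N_{\tau\setminus\{i,j\}}$ and $P_{\tau\setminus\{i,j\}}$ by
$(u,u')=(v_i,v_j)$. By Proposition~\ref{prop:small}, the first image
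contains both unit vectors, and Lemma~\ref{lem:kite} applies with
$c=1$: the obstruction for $j$ gives $F=x_ju'+x_iu$ and the one for $i$
gives $F'$. This contradicts Lemma~\ref{lem:degree}.

Suppose now that $e$ and $j\in\tau$ are obstructed. By
Proposition~\ref{prop:small}, the polygon $N':=N_{\tau\setminus j}$ is
a unimodular triangle. After a translation, it is the standard triangle
in lattice coordinates $(a,u)$ with $u=v_j$ and $e=(1,0)$. The
obstruction for $j$ shows $u\le1/2$ on $P':=P_{\tau\setminus j}$. Set
$a_0:=\min_{P'}a$ and $a_1:=\max_{P'}(a+u)$, attained at points $p_0$
and $p_1$ with $u$-coordinates $u_0$ and $u_1$. Lemma~\ref{lem:degree}
says $a_1-a_0\ge1$, and $N'+2P'$ contains the points
$$
2p_0+(0,1-2u_0)=(2a_0,1),\qquad 2p_1+(2u_1,1-2u_1)=(2a_1,1).
$$
Thus it contains a box of size $2\eps_e+\eps_j$. So the obstruction for
$e$ satisfies $2x_e+x_j\le\nu+2$. But~\eqref{eq:obs} and $S<1$ give
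$\nu<2x_e+x_j-2$.
\end{proof}

\section{Orbits of dimension two}

The ramification locus of the adjoint map will be given by two
equations on each orbit. We therefore need the following supplement to
Proposition~\ref{prop:small}.

\begin{proposition}
\label{prop:two}
Let $\tau$ be relevant with $\dim O_\tau=2$ and $O_\tau\not\subseteq X$.
Let $j\in\tau$ be either not short, or short with $H_j\ge2$. Then, for
$m\ge n+2$, the polytope $Q_m$ has an interior lattice point of
$j$-level two and of $i$-level one for all other $i\in\tau$.
\end{proposition}

Here the direction $e$ of the boxes has to be chosen with care. Let
$W$ be the set of primitive outer edge normals of $N_\tau$; for a
segment, it consists of two opposite forms. For $w\in W$,
Lemma~\ref{lem:faces} shows that $\max_{P_\tau}w$ is an integer and that
the maximizing face belongs to a relevant cone. We call $w$ \emph{good}
if this face is an edge. Otherwise the face is a lattice point.

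\begin{lemma}
\label{lem:cases}
In the setting of Proposition~\ref{prop:two}, one of the following
holds.
\begin{enumerate}
\item[(a)] $P_\tau$ contains two lattice points.
\item[(b)] $P_\tau$ has $w$-width greater than $1/2$ for some good $w$.
\item[(c)] There are good $w,w'$ with $|\det(w,w')|\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (a) and (c) fail. If some element of $W$ is not good, then
we may assume that $0$ is the only lattice point of $P_\tau$. Since
$\MV(N_\tau,P_\tau)$ is positive, $\max_{P_\tau}w\ge1$ holds for some
$w\in W$. This $w$ is good and gives~(b).

Let all elements of $W$ be good. If two of them are opposite, the
corresponding width is a positive integer. Otherwise, since (c) fails,
$W$ consists of three forms with $w_1+w_2+w_3=0$. Taking maxima over
$P_\tau$, we obtain
$$
1\ \le\ \max w_1+\max w_2+\max w_3,
\qquad
\max w_3\ <\ \max(-w_1)+\max(-w_2).
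$$
The second inequality is strict because $w_3$ is maximal along an edge.
So the sum of the $w_1$-width and the $w_2$-width exceeds one.
\end{proof}

\begin{lemma}
\label{lem:square}
Assume that (a) fails and that $t\in W$ is good. Then $N_\tau+P_\tau$
contains a box of size $\eps_e+\eps_t$.
\end{lemma}

\begin{proof}
Let $\sigma=\tau\cup\{k\}$ be the relevant cone of the edge maximizing
$t$. Then $v_k=-t$ on $M_\tau$. Since (a) fails, $O_\sigma$ is not
contained in $X$, so $N_\sigma$ is a lattice segment. Thus
$C:=N_\tau+P_\tau$ contains a translate of $[0,e]$ at $k$-level zero.
It suffices to find one at $k$-level one.

Suppose that there is none. Separating $C\times C$ strictly from the
affine space of pairs $(y,y+e)$ of $k$-level one, we find forms $w^\pm$
with $w^++w^-=x_kv_k$ and $w^+(e)=x_0$ such that
$\beta=(w^-,w^+)$ satisfies
$$
\beta(N_\tau)+\beta(P_\tau)\ <\ x_0+x_k .
$$
From $\beta(N_\tau)\ge x_0$ we infer $x_k>\beta(P_\tau)\ge0$, and hence
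$\beta(P_\tau)>0$. Scale to $\beta(P_\tau)=1$. Then Lemma~\ref{lem:key}
for $\sigma$ gives $\beta(N_\tau)\ge\bar x_0x_k\ge x_0+x_k-1$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
In Case~(a) of Lemma~\ref{lem:cases}, take $e$ parallel to the line
through the two lattice points. If (a) fails, take $t=w$. Assume that
there is an obstruction $\beta$ to $\one+\eps_j$. Set
$S:=\sum_{i\in\tau\setminus j}(\bar x_i-1)$ and $z:=\bar x_j(1+S)$.
Then
\begin{equation}
\label{eq:two}
\nu\ \le\ x_e+x_t+2\bar x_j+S-4\ \le\ x_e+x_t+2z-4 .
\end{equation}
By the assumption on $j$, we have $x_j\le1$ or $\nu\ge2x_j$. Therefore,
for any $q\ge1$,
\begin{equation}
\label{eq:arith}
\nu\ge qz\quad\Longrightarrow\quad\nu\ge q+2\bar x_j+S-2 .
\end{equation}
Indeed, with $S':=S+q-1$, we have $\nu\ge\bar x_j(1+S')$ and must show
$\nu\ge2\bar x_j+S'-1$. This is immediate for $\bar x_j=1$ and for
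$S'\ge1$, and otherwise follows from $\nu\ge2x_j$.

The definition of a test says
$$
\beta_1+\ldots+\beta_4=\sum_{i\in\tau}x_iv_i,\qquad
(\beta_2+\beta_4)(e)=x_e,\qquad
(\beta_3+\beta_4)|_{M_\tau}=x_tt .
$$
As maxima are subadditive, both pairs
$$
(\beta_3+\beta_4,\ \beta_1+\beta_2),\qquad
(\beta_2+\beta_4,\ \beta_1+\beta_3)
$$
satisfy the bounds required in Lemma~\ref{lem:key}. If $\bar x_tz>1$,
the first pair gives $\nu\ge\bar x_tz$, and then $x_e\ge2$
by~\eqref{eq:two} and~\eqref{eq:arith}. If $\bar x_tz=1$, then $x_e>1$
by Lemma~\ref{lem:obstruction}. In any case $x_e>1$, which
excludes~(a) by~\eqref{eq:test}.

Apply Lemma~\ref{lem:key} to the second pair and the relevant cone of
the edge maximizing $w$, with coefficient zero at the new ray. This
gives $\nu\ge x_ez$, and hence $x_t\ge2$ as before. So the $t$-width of
$P_\tau$ is at most $1/2$, which excludes~(b).

In Case~(c), the edge maximizing $w'$ has a primitive direction $e'$
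with $t(e')\ge2$. Lemma~\ref{lem:key} for its cone and the first pair
gives $\nu\ge2x_tz$. With $q:=\max(x_e,2x_t)\ge2$, we obtain
from~\eqref{eq:two}
$$
qz\ \le\ \tfrac32q+2z-4,
\qquad\text{that is,}\qquad
(q-2)\bigl(z-\tfrac32\bigr)\ \le\ -1 .
$$
However, Lemma~\ref{lem:square} yields $\nu+1\ge x_e+x_t$, and
so~\eqref{eq:two} forces $z\ge3/2$. This contradiction shows that the
interior of $Q_m$ contains a box of size $\one+\eps_j$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Every relevant cone is contained in a maximal one. Hence
Lemma~\ref{lem:faces}~(i), Proposition~\ref{prop:small}~(i) and
Remark~\ref{rem:sections} show that $K_X+mL|_X$ is base point free for
$m\ge n+1$.

From now on let $m\ge n+2$, and let $\cA$ be the set of interior
lattice points of $Q_m$. It defines a monomial map $\Phi$ to a
projective space, which is regular on $U_\tau$ for every relevant
$\tau$. The restriction $\varphi:=\Phi|_X$ is finite, because
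$K_X+mL|_X$ is ample. We show that $\varphi$ is a closed embedding.

For relevant $\tau$, let $\cA_\tau\subseteq\cA$ consist of the points
having $i$-level one for all $i\in\tau$. These are the sections not
vanishing on $O_\tau$. Thus, if points of $O_\tau$ and $O_{\tau'}$ have
the same image, then $\cA_\tau=\cA_{\tau'}$. Let
$\Lambda_\tau\subseteq M_\tau$ be the lattice generated by the
differences of elements of $\cA_\tau$.

\begin{remark}
\label{rem:coord}
Let $\sigma$ be a maximal relevant cone and $y_0\in\cA_\sigma$. By
Proposition~\ref{prop:one}, for every $j\in I$ except at most one
obstructed index, there is a $y_j\in\cA$ such that $y_j-y_0$ has level
vector $\eps_j$ if $j\in\sigma$, and equals $\pm e$ if $j=e$. The
corresponding characters are part of a coordinate system on $U_\sigma$.
This gives (i) and (ii) below for every relevant $\tau$.
\begin{enumerate}
\item
On $O_\tau$, the kernel of $d\Phi$ has dimension at most one.
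\item
$\Lambda_\tau$ contains a primitive sublattice of corank at most one in
$M_\tau$.
\item
If $\dim O_\tau\le2$ and $\Lambda_\tau$ has full rank, then
$\Lambda_\tau=M_\tau$.
\end{enumerate}
Statement~(iii) holds because $\cA_\tau$ is the set of lattice points of
a convex set, and every lattice polygon contains a unimodular triangle.
\end{remark}

\begin{lemma}
\label{lem:ray}
Let $\tau$ be relevant and $y_0\in\cA_\tau$. Then there is a vector in
$M_\tau\otimes\RR$ on which $v_k$ is positive for every ray
$k\notin\tau$ such that $y_0$ has $k$-level one. In particular, if
$\Lambda_\tau$ has full rank and $\cA_{\tau'}=\cA_\tau$, then
$\tau'\subseteq\tau$.
\end{lemma}

\begin{proof}
Take an interior lattice point $y$ of $Q_{m-1}$ having $i$-level one
for all $i\in\tau$, and a point $q$ in the relative interior of
$P_\tau$. The $k$-level of $y+q\in Q_m$ equals one for $k\in\tau$ and
exceeds one otherwise. So $y+q-y_0$ is as wanted.
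\end{proof}

\begin{proposition}
\label{prop:fiber}
Let $\sigma$ be a maximal relevant cone and $p\in X\cap O_\sigma$. Then
the scheme $\varphi^{-1}(\varphi(p))$ is the reduced point $p$.
\end{proposition}

\begin{proof}
First consider the part of the fiber in $U_\sigma$, using
Remark~\ref{rem:coord}. If no index is obstructed, there is nothing to
show. Otherwise this part lies on the coordinate curve through $p$
belonging to the obstructed index. By
Proposition~\ref{prop:small}~(ii), this curve meets $X$ in a single
reduced point.

Suppose that the fiber meets $O_{\tau'}$ for some
$\tau'\not\subseteq\sigma$. Take a maximal relevant cone
$\sigma'\supseteq\tau'$ and a point
$y_0\in\cA_{\sigma'}\subseteq\cA_{\tau'}=\cA_\sigma$. By
Lemma~\ref{lem:ray}, the lattice $M_\sigma$ has rank one and a
generator $e$ with
$$
c_k\ :=\ v_k(e)\ \ge\ 1\qquad\text{for all }k\in\sigma'\setminus\sigma .
$$
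The same holds with the two cones interchanged. Since $\tau'$ contains
one of these $k$, we have $\cA_\sigma=\cA_{\sigma'}=\{y_0\}$. From here
on the situation is symmetric in $\sigma$ and $\sigma'$.

As $y_0+e$ is not an interior point of $Q_m$, there is a linear form
$w$ with $w(e)=1$ and $\max_{Q_m}w\le w(y_0)+1$. Fix
$k\in\sigma'\setminus\sigma$. For $\alpha>0$, the pair
$\beta=\alpha(-v_k,c_kw)$ is a test for $\sigma$ with $x_e=c_k\alpha$.
Since $y_0$ has $k$-level one, we have
$$
\beta(Q_m)\ \le\ \sum_{i\in\sigma}x_i+x_e+\alpha .
$$
So $\beta$ is an obstruction to $\one+\eps_e$. Choose $\alpha$ such
that $\beta(P)=1$. In the notation of
Proposition~\ref{prop:small}~(ii), the last inequality gives
\begin{equation}
\label{eq:alpha}
\alpha\ \ge\ 2+x_e\eta+\sum_{i\in\sigma}(1-x_i)
\ =\ 2+(x_e\eta-2S)+\sum_{i\in\sigma}|1-x_i| ,
\end{equation}
where $x_e\eta-2S\ge0$. On $M_\RR\times\RR$, define the linear forms
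$$
u_i(y,\lambda):=v_i(y)-\lambda\min\nolimits_Pv_i,\qquad
\ell(y,\lambda):=\lambda\max\nolimits_Pw-w(y).
$$
They are nonnegative on $P\times\{1\}$, and $\beta(P)=1$ amounts to the
identity
\begin{equation}
\label{eq:forms}
\alpha(u_k+c_k\ell)\ =\ \lambda-\sum_{i\in\sigma}x_iu_i .
\end{equation}
Here $\alpha$ and $x$ depend on $k$, whereas $\ell$ does not.
Interchanging the two cones gives a form $\ell'$ and analogous
relations. Set $d:=|\sigma\setminus\sigma'|=|\sigma'\setminus\sigma|$.
The subspace
$$
V\ :=\ \{\ell=\ell'=0,\ u_i=0\text{ for }i\in\sigma\cap\sigma'\}
$$
has dimension at least $d$. For a vector of $V$, let $b$ be the maximum
of the $|u_i|$ over $i\in\sigma\cup\sigma'$. Because of $w(e)=1$, only
the zero vector has $b=\lambda=0$. We distinguish three cases.

\medskip\noindent
\emph{Case $d\ge3$.}
Choose a nonzero vector in $V$ with
$\lambda=\sum_{i\in\sigma}u_i=\sum_{i\in\sigma'}u_i$. Then $b>0$.
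Now~\eqref{eq:forms} reads $\alpha u_k=\sum(1-x_i)u_i$, and
so~\eqref{eq:alpha} gives $|u_k|<b$ for all
$k\in\sigma'\setminus\sigma$. By symmetry the same holds on
$\sigma\setminus\sigma'$, a contradiction.

\medskip\noindent
\emph{Case $d=2$.}
Write $\sigma\setminus\sigma'=\{1,2\}$ and choose a nonzero vector in
$V$ with $\lambda=0$. Then $b>0$ and $\alpha u_k=-x_1u_1-x_2u_2$,
while~\eqref{eq:alpha} gives $\alpha\ge|x_1|+|x_2|$. Suppose $|u_k|=b$.
Then all these estimates are equalities. This means $x_1,x_2\ge1$,
$x_i=1$ for the other $i\in\sigma$, $x_e\eta=2S$ and $|u_1|=|u_2|=b$.
From $x_e\ge\alpha=2+S$ and $\eta\ge S$ we infer $S=0$. Thus $\alpha=2$
and $x_i=1$ for all $i\in\sigma$.

By symmetry, all four values $|u_i|$ with $i\notin\sigma\cap\sigma'$
equal $b$. So the conclusion just drawn holds for both elements $k,k'$
of $\sigma'\setminus\sigma$. By~\eqref{eq:forms}, the form $u_k-u_{k'}$
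is then a multiple of $\ell$. This is impossible, since $u_k-u_{k'}$
takes both signs on $P\times\{1\}$.

\medskip\noindent
\emph{Case $d=1$.}
Write $\sigma=\tau\cup\{i\}$ and $\sigma'=\tau\cup\{k\}$. The map
$(v_i,v_k)$ embeds $M_\tau$ into $\ZZ^2$ with index $c=c_k$; in
particular, $c$ is the same for both cones. Map $N_\tau$ and $P_\tau$
to $\RR^2_{\ge0}$ by their $i$-levels $u$ and $k$-levels $u'$. The form
$F=\alpha u'+x_iu$ is at most $\beta(P)=1$ on $P_\tau$ and at most
$\nu=c\alpha(1+\eta)$ on $N_\tau$. Moreover, \eqref{eq:alpha} gives
$\alpha\ge2$ and
$$
\alpha+x_i\ \ge\ 3+x_e\eta-S\ \ge\ 3+\eta .
$$
Together with Proposition~\ref{prop:small}~(ii) and the symmetric
statements, these are the assumptions of Lemma~\ref{lem:kite}. Hence
$\MV(N_\tau,P_\tau)<1$ with respect to $M_\tau$, which contradicts
Lemma~\ref{lem:degree}.
\end{proof}

\begin{lemma}
\label{lem:flat}
Let $\tau$ be relevant such that $\Lambda_\tau$ is not of full rank in
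$M_\tau$. Then $\varphi^{-1}(\varphi(p))$ is the reduced point $p$ for
every $p\in X\cap O_\tau$.
\end{lemma}

\begin{proof}
Set $r:=\dim O_\tau$. By Remark~\ref{rem:coord}, the lattice
$\Lambda_\tau$ is the kernel of a primitive form $t$ on $M_\tau$. So
$Y:=\Phi(O_\tau)$ has dimension $r-1$, the fibers of $O_\tau\to Y$ are
the orbits of a one-dimensional subtorus, and their tangent lines are
the kernels of $d\Phi$.

The closure of $Y$ contains $\varphi(X\cap O_\sigma)$ for a maximal
relevant $\sigma\supseteq\tau$. By Proposition~\ref{prop:fiber} and
semicontinuity, the fiber of $\varphi$ over a general point of $Y$ has
length at most one. Hence $N_\tau$ has $t$-width at most one. No fiber
of $O_\tau\to Y$ lies in $X$, since $\varphi$ is finite. So each of
them meets $X$ in at most one reduced point. Thus $\varphi$ is
unramified at $p$ and injective on $X\cap O_\tau$.

Suppose $\varphi(p')=\varphi(p)$ with $p'\in O_{\tau'}$ and
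$\tau'\ne\tau$. Then $\Phi(O_{\tau'})=Y$. As $X\cap O_\tau$ dominates
$Y$, the set $X\cap O_{\tau'}$ does not. Finiteness of $\varphi$ now
gives $\dim O_{\tau'}=r-1$ and $O_{\tau'}\not\subseteq X$. So the
primitive lattice $\Lambda_{\tau'}=\Lambda_\tau$ equals $M_{\tau'}$,
and Lemma~\ref{lem:ray} shows $\tau'=\tau\cup\{k\}$. With the
coordinate $T_k$ on $U_{\tau'}$, we therefore have $g_\tau=g_0+T_kg_1$,
where $g_0,g_1$ are functions on $O_{\tau'}\cong Y$. Both vanish at
$\varphi(p)$, because $p$ and $p'$ lie in $X$. This contradicts
finiteness of $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part~I]
We show that $\varphi$ is unramified. Otherwise, take $\tau$ maximal
such that $O_\tau$ meets the ramification locus $R\subseteq X$. Then
$R\cap O_\tau$ is complete and affine, hence finite. By
Lemma~\ref{lem:flat}, the lattice $\Lambda_\tau$ has full rank.

Along $O_\tau$, the kernel of $d\Phi$ is a torus invariant field of
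lines. Thus $R\cap O_\tau$ is given by $g_\tau$ and one further
equation. It follows that $\dim O_\tau\le2$, and that
$O_\tau\not\subseteq X$ if equality holds. By
Remark~\ref{rem:coord}~(iii), we have $\Lambda_\tau=M_\tau$. So, in the
coordinates of $U_\tau\cong\KK^\tau\times O_\tau$, the kernel of $d\Phi$
is spanned by some $\partial/\partial T_j$ with $j\in\tau$. This means
that $\cA$ has no point of $j$-level two and $i$-level one for the
other $i\in\tau$.

At the points of $R\cap O_\tau$, the derivative
$\partial g/\partial T_j$ vanishes. If $j$ were short with $H_j=1$, this
derivative would restrict to a monomial on $O_\tau$, which has no
zeros. Hence Propositions~\ref{prop:small} and~\ref{prop:two} provide
the point of $\cA$ that we have just excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part~II]
We show that $\varphi$ is injective. Since $\varphi$ is unramified, the
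set $D$ of pairs of distinct points with equal image is closed in
$X\times X$. By Lemmas~\ref{lem:flat} and~\ref{lem:ray}, the two points
of such a pair lie in the same orbit $O_\tau$, and $\Lambda_\tau$ has
full rank.

Assume $D\ne\emptyset$ and take $\tau$ maximal such that $D$ meets
$O_\tau\times O_\tau$. The intersection is complete and affine, hence
finite. Write one of its elements as $(p,\zeta p)$, where $\zeta\ne1$
is a point of the torus $\operatorname{Hom}(M_\tau,\KK^*)$ that is
trivial on $\Lambda_\tau$. Every point of
$X\cap\zeta^{-1}(X\cap O_\tau)$ gives an element of $D$, and this set is
defined by two equations in $O_\tau$. Hence $\dim O_\tau\le2$. Now
Remark~\ref{rem:coord}~(iii) gives $\zeta=1$, a contradiction. Being
finite, unramified and injective, $\varphi$ is a closed embedding.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cox}]
The toric case is known, so we may assume that $T_1,\ldots,T_s$ is a
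minimal system of generators and $g\ne0$. The generators are then
pairwise non-associated and $\Cl(X)$-prime. Given an ample class $L$,
let $Z$ be the quotient of the set of $L$-semistable points of $\KK^s$
by the quasitorus $\operatorname{Spec}\KK[\Cl(X)]$.
By~\cite[Sec.~3.2.5 and~3.3.1]{ArDeHaLa}, this is a projective toric
variety containing $X$ as a prime divisor, we have $\Cl(Z)=\Cl(X)$, the
class $L$ is ample on $Z$, and the local class groups of $X$ and $Z$
agree at all points of $X$. A factorial point of a toric variety is
smooth. So $X$ lies in the smooth locus of $Z$, and
Theorem~\ref{thm:main} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:full}}

This section is independent of the preceding ones. We encode a full
intrinsic quadric by a concave piecewise linear function on a
hyperplane arrangement and show that smoothness determines its slopes.

\begin{proof}[Proof of Theorem~\ref{thm:full}, Part~I]
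Let $Y$ be as in the theorem. Then $k\ge3$, so the quadric
$\overline X=V(\sum T_iS_i)\subseteq\KK^{2k}$ is factorial. Let
$\widehat X(Y)\subseteq\overline X$ be the open set of points such that
some $S_i$ is nonzero and the indices with $T_i=0$ belong to a cone of
$Y$. Its complement has codimension at least two. The torus with
character group $\Cl(Y)\oplus\ZZ$ acts freely on $\widehat X(Y)$ with
quotient $X(Y)$. Hence the class group and the Cox ring are as stated;
see~\cite[Sec.~1.6.4]{ArDeHaLa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}, Part~II]
Let $X$ be a smooth full intrinsic quadric of Picard number $\rho\ge2$,
and set $K:=\Cl(X)$. By~\cite[Prop.~2.1]{FaHa}, we may assume
$$
g\ =\ T_1S_1+\ldots+T_kS_k+R_1^2+\ldots+R_t^2,
$$
where the $R_l$ have pairwise different degrees. Set $w_i:=\deg(T_i)$
and $\mu:=\deg(g)$. Choose an ample class $u$ outside all proper
subspaces of $K_\QQ$ spanned by some of $w_1,\ldots,w_k,\mu$. Then $X$
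is the quotient of the set $\widehat X$ of $u$-semistable points of
$V(g)$ by $\operatorname{Spec}\KK[K]$. As $X$ is smooth, the action on
$\widehat X$ is free~\cite[Sec.~1.6.2]{ArDeHaLa}. Consider
$$
A:=\Bigl\{(y,b)\in\RR^k\times\RR;\ \sum y_iw_i+b\mu=u\Bigr\},
\qquad
F:=b+\sum\min(y_i,0).
$$
The affine space $A$ has dimension $d=k+1-\rho$. By the choice of $u$,
the forms $y_i$ vanishing at any given point of $A$ are linearly
independent on $A$.

To nonnegative real exponents $a_i,a_i',c_l$ of $T_i,S_i,R_l$ of total
degree $u$, assign the point of $A$ with $y_i=a_i-a_i'$ and
$b=\sum a_i'+\sum c_l/2$. The value of $F$ at this point is
$\sum\min(a_i,a_i')+\sum c_l/2$. The points obtained in this way form
the polytope $\Delta:=\{F\ge0\}$. The class $u$ lies in the interior of
the moving cone, so it is a strictly positive combination of the
degrees of all variables but any chosen one~\cite[Prop.~2.10]{FaHa}.
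Thus each $y_i$ takes both signs on $\Delta^\circ:=\{F>0\}$. Since
$\rho\ge2$ forces $k\ge1$, we have $d\ge1$.

At a point with $F=0$, consider the variables $T_i$ with $y_i>0$ and
$S_i$ with $y_i<0$. The points having exactly these nonzero coordinates
lie in $\widehat X$. So the degrees of these variables generate $K$. At
a vertex of $\Delta$, at least $d-1$ of the $y_i$ vanish, and we obtain
at most $\rho$ generators. Hence $K$ is torsion free and $t\le1$. Set
$\kappa:=1$ if $t=0$ and $\kappa:=1/2$ if $t=1$, and let $\Lambda$ be
the kernel of $\ZZ^k\times\kappa\ZZ\to K$. The generation property now
says the following: at a point with $F=0$, if $J$ is the set of indices
with $y_i=0$ and $J^-$ the set of those with $y_i<0$, then
\begin{equation}
\label{eq:surj}
\Bigl((y_i)_{i\in J},\ b+\sum_{i\in J^-}y_i\Bigr)\colon\
\Lambda\ \to\ \ZZ^J\times\kappa\ZZ
\quad\text{is surjective.}
\end{equation}

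Let $p\in\Delta^\circ$ be a vertex of the arrangement of the
hyperplanes $y_i=0$. Parametrize each of the $d$ lines of the
arrangement through $p$ by a primitive vector of $\Lambda$.
By~\eqref{eq:surj}, the function $F$ has slope $\kappa$ where such a
line enters $\Delta$ and slope $-\kappa$ where it leaves. At each
crossing with a hyperplane, the slope drops by a positive integer.
Again by~\eqref{eq:surj}, any $d-1$ of the $d$ forms vanishing at $p$
map $\Lambda$ onto $\ZZ^{d-1}$. So the drop at $p$ is the same on all
$d$ lines, namely the absolute value $\delta$ of the determinant of
these forms. There are two possibilities.
\begin{enumerate}
\item
We have $\delta=2\kappa$. Then $F$ decreases strictly along all $2d$
rays starting at $p$, and $p$ is the unique maximum point of $F$.
\item
We have $\delta=\kappa=1$. Then, on each line, $F$ is locally constant
on one side of $p$ and decreases on the other. So $p$ is a maximum
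point of $F$, and $F$ is constant on a chamber adjacent to $p$.
\end{enumerate}
Every hyperplane $y_i=0$ meets $\Delta^\circ$. Maximizing $F$ on it, we
see that it contains a vertex in $\Delta^\circ$. If~(i) occurs, there
is only one such vertex, so $k=d$ and $\rho=1$. Hence all vertices in
$\Delta^\circ$ are of type~(ii), and $t=0$. The set of maximum points
of $F$ is a chamber $C$. It is a simple polytope with unimodular vertex
cones, and each of the $k$ hyperplanes defines a facet of it.

After suitably interchanging $T_i$ and $S_i$, we have
$C=\{y_1,\ldots,y_k\ge0\}$. The normal fan of $C$ defines a smooth
projective toric variety $Y$ with character lattice $\Lambda$. Since
the Cox ring of $X$ is factorial, we have $k\ge3$ and thus
$\dim Y\ge2$. On $C$ we have $F=b$, so $b$ is a positive constant on
$A$. Therefore $\Lambda\subseteq\ZZ^k\times0$ and $K=\Cl(Y)\oplus\ZZ$,
with the degrees stated in the theorem.

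It remains to compare the quotients. For $z\in\widehat X$, there are
exponents of total degree $u$ supported on the nonzero coordinates of
$z$. Let $q\in\Delta$ be the associated point. Because of $b>0$, some
$S_i(z)$ is nonzero. The cell of the arrangement containing $q$ in its
relative interior meets $\Delta^\circ$; for $F(q)=0$ this follows
from~\eqref{eq:surj}. Maximizing $F$ on the closed cell, we find a
vertex of $C$ in it. If $T_i(z)=0$, then $y_i(q)\le0$, and hence $y_i$
vanishes at this vertex. So these indices $i$ belong to a cone of $Y$.
We conclude $\widehat X\subseteq\widehat X(Y)$. Thus $X$ is open in
$X(Y)$ and, being complete, equals $X(Y)$.
\end{proof}

\end{document}
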